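# Coded Deduplication and the Square-Root Law for Encoder Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deduplication system recognizes repeated data by looking it up in an index, and the size of that index limits the scale of the system. We determine how much memory is really needed. Consider an arbitrary binary sequence made of $U$ bits of original data and of copies of earlier substrings, with unknown boundaries. Over a wide range of parameters, the least memory with which a randomized one-pass encoder can compress every such sequence to $(1+\varepsilon)U$ bits is
$$\Theta\Big(\sqrt{U\log(U)/\varepsilon}\Big).$$
In contrast, schemes that replace duplicates by pointers can require memory nearly linear in $U$. The optimal scheme, which we call coded deduplication, never determines which chunks are duplicates. It estimates how many are new and writes that many parities. Encoding takes near-linear time, and so does decoding for fixed $\varepsilon$. We also prove a threshold effect: if the memory is lowered by a constant factor, no encoder can save even one percent on some highly repetitive sequences.

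## I. Introduction

### A. Motivation

Deduplication is a way of compressing under a resource constraint. Given enough memory, LZ77 [2] with an unbounded window would already remove long-range duplicates. Storage systems instead cut the data into chunks and remember one fingerprint per distinct chunk. Even this index outgrows main memory, and much of the design of such systems is devoted to it [3], [4].

Niesen [1] began the information-theoretic study of deduplication by comparing three chunking schemes with the entropy of a source of randomly repeated blocks. Scalability is the reason given there for studying these schemes, but it does not enter the benchmark. This leaves a basic question open. What is the best compression that *any* encoder can achieve with a given amount of memory?

It is natural to expect that the encoder must remember something about each block that may return. We show that it need not. The decoder can tell new chunks from old ones, so the encoder may treat the new chunks as erasures at positions known only to the decoder. To protect against these erasures it needs to know only their number, and a small sample reveals that number. Balancing the size of the sample against the space for computing parities gives a square-root law, and we prove that no encoder does better.

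### B. Summary of Contributions

- We show that schemes based on literals and pointers need memory proportional to the number of repeated blocks. This number can be nearly as large as the amount $U$ of original data.
- We introduce coded deduplication. It competes with the best literal-and-pointer description of every individual sequence, at a polylogarithmic cost per phrase. Its memory is roughly the square root of the compressed size.
- We show that below a constant multiple of $\sqrt{U\log U}$ bits of memory, essentially no compression can be guaranteed.
- We determine the memory needed for rate $(1+\varepsilon)U$ to within an absolute constant factor, jointly in $U$ and $\varepsilon$. The converse holds for all one-pass encoders, even with unlimited computation and free shared randomness.

### C. Related Work

The analysis in [1] has been extended to generalized deduplication [5], to random substitutions [6], and to a constant number of edits per block [7]. These papers bound the rates of index-based schemes on specific stochastic sources. Sparse indexing [4] shrinks the index by sampling and relies on locality in the data.

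For arbitrary strings, grammar-like representations can be built in one pass in space proportional to their size; see [8] for a recent result. Online methods with less space discard dictionary entries and give up this guarantee [9]. Gagie [10] and Gagie and Gawrychowski [11] prove limits on streaming compression by reconstructing a substring from the encoder's states and output, a step that we also use. The compressed size can be *estimated* in small space [12], [13]. We know of no earlier one-pass encoder that *attains* it on all inputs with memory polynomially smaller than the number of phrases.

Our scheme draws on several known ideas. Coding against information held by the decoder is due to Slepian and Wolf [14]. Erasure codes are applied level by level to a hierarchy of hashes in [15], and an estimator sets the size of a reconciliation sketch in [16]. Bauwens and Zimand [17] compress by hashing to a given target length, with an inefficient decoder and no streaming constraint.

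Our parser is that of [18], with long nodes paused as in [19], [20]. Our counter is a bitmap [21] with a martingale estimator [22], [23], analyzed under limited independence in the manner of [24]. The banded parity matrix resembles that of [25]. The converses use ideas from lower bounds for membership testers [26] and Hamming distance [27], and from direct sums with abort [28].

### D. Organization

Section II defines the sources, the encoders and the performance metric. Section III states and discusses the results, and Section IV concludes. The proofs are in Appendices A–D.

## II. Problem Setting

### A. Source Description

A *parse* of a binary sequence cuts it into phrases, each of which is a *literal* or a *copy*. A copy must also occur starting at an earlier position. Let $\mathcal S(n,U,P)$ be the set of nonempty sequences of length at most $n$ that have a parse with at most $P$ phrases and at most $U$ literal bits. The encoder knows the bounds $n,U,P$. It does not know the parse, and we make no statistical assumption.

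Logarithms are binary, $\log^*$ is the iterated logarithm, and $h_2$ is the binary entropy. Throughout, $U\to\infty$ with
$$4U\le n\le 2^{U^{1/100}},\qquad P\le U,\qquad 0<\varepsilon\le1,\qquad 1/\varepsilon=O(U^{1/20}).\tag{1}$$

**Example 1.** The source of [1] concatenates $B$ blocks drawn uniformly from $A$ random strings, whose lengths lie within a factor two of their mean $\mathbb E(\mathsf L)$. It has a parse with $B$ phrases, in which the literals are the first occurrences of the blocks. A single-bit edit adds at most one literal bit and two phrases to the block that contains it. ◊

### B. Deduplication Schemes

An *encoder with memory $m$* has a state in $\{0,1\}^m$ and a random seed $\omega$. It reads the source once, from left to right. At each step it changes state and appends a possibly empty string to the output, as a function of $\omega$, the position, the state and the current bit. A last step of this kind occurs when the input ends.

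The encoder cannot read its output. Any storage that it can read, on disk or elsewhere, counts as memory. The decoder sees $\omega$ and the whole output. Our converses do not charge for the seed or for computation. For our own scheme, we count the seed and all scratch space as memory, and we include the seed in the output.

A scheme is *uncoded with token size* $\Delta\ge\log n$ if it has the following form. The encoder appends whole tokens from a prefix-free set of strings of at most $\Delta$ bits. Each token states a length $\ell\geq 1$, stands for the next $\ell$ source bits, and is written after those bits have been read. The decoder computes these bits from the token, the seed and the preceding source bits. LZ77 and the schemes of [1] take this form with $\Delta=\lceil\log^2n\rceil$, once long literals are split and lengths are made explicit.

*Coded deduplication* has three parts, which are specified in Appendix B.

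1. A parser cuts the source into chunks and gives each a short hash, its *name*.
2. A bitmap of sampled names drives a *clock* that approximates the amount of new data seen so far.
3. Every chunk, new or old, is added into a sliding window of parities. Parities leave the window and are written out slightly faster than the clock advances.

The sequence of names is itself too long to write down. It is therefore grouped, named and encoded in the same way, until one name remains. The decoder works down from that name.

**Example 2.** Suppose that exactly one of four chunks $v_1,\dots,v_4$ of equal length is new. The encoder writes $v_1\oplus v_2\oplus v_3\oplus v_4$. From the four names, the decoder sees which three chunks it already has, and it solves for the fourth. The encoder never learns which chunk was new. ◊

### C. Performance Metric

A scheme *achieves rate* $R$ on $\mathcal S(n,U,P)$ if, for every sequence in that set, with probability at least $2/3$ the output has at most $R$ bits and is decoded correctly. The set contains all sequences of length $U$, so $R\ge U-2$ regardless of memory. We write $M^\star(n,U,P,\varepsilon)$ for the least memory of a scheme that achieves rate $(1+\varepsilon)U$.

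## III. Main Results

We begin with uncoded schemes, for which a large index cannot be avoided.

**Theorem 1.** *Suppose that $\min\{P,U/\Delta\}\to\infty$. Every uncoded scheme with token size $\Delta$ that achieves rate $1.05\,U$ on $\mathcal S(n,U,P)$ has memory*
$$m=\Omega\big(\min\{P,\,U/\Delta\}\big).$$

The proof is in Appendix A. The next theorem shows that coding removes this obstacle.

**Theorem 2.** *On every sequence in $\mathcal S(n,U,P)$, with probability at least $1-1/U$, coded deduplication is decoded correctly and writes at most*
$$(1+\varepsilon)U+O\big(\varepsilon^{-1}P\log^2n\,\log^*n\big)$$
*bits. The encoder uses*
$$O\Big(\sqrt{U\log(U)/\varepsilon}+\varepsilon^{-1}\sqrt P\log^3n\Big)$$
*bits of memory and $n\,\mathrm{polylog}(n)$ time, and the decoder runs in time polynomial in $n$. With $O(1/\varepsilon)$ times as much encoder memory, the decoder also runs in $n\,\mathrm{polylog}(n)$ time.*

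The proof is in Appendix B. In particular, sequences with at most $z$ LZ77 phrases can be compressed in one pass to $z\,\mathrm{polylog}(n)$ bits with $\sqrt z\,\mathrm{polylog}(n)$ bits of memory.

The leading memory term arises as follows. With a bitmap of $b$ bits, each tick of the clock stands for about $U/b$ new bits. The backlog of new bits not yet covered by written parities behaves like a random walk with steps of that size and relative drift $-\varepsilon$. Its largest excursion is of order $(U/b)\log(U)/\varepsilon$, and the parity window must be this wide. The sum of the window and the bitmap is least when $b$ is of order $\sqrt{U\log(U)/\varepsilon}$.

**Example 1 (continued).** Let $U_0=\Theta(\mathbb E(\mathsf L)\min\{A,B\})$ be the expected total length of the distinct blocks. By [1, Appendix C], the optimal rate satisfies $R^\star\ge U_0-B\log(4\mathbb E(\mathsf L))$. Suppose that $\min\{A,B\}\to\infty$ and $B\log^3(B\mathbb E(\mathsf L))=o(U_0)$. By Chebyshev's inequality, the distinct blocks have total length $(1+o(1))U_0$ with probability tending to one.

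Theorem 2 with $\varepsilon=1/\sqrt{\log n}$ then gives rate $(1+o(1))R^\star$, with vanishing failure probability and memory $U_0^{1/2+o(1)}$. Multi-chunk deduplication, as tuned in [1], indexes chunks of logarithmic length and so has $U_0^{1-o(1)}$ entries. ◊

The remaining results apply to all encoders. The first shows what happens with slightly less memory.

**Theorem 3.** *Fix $\gamma\in(0,1)$ and let $P\ge n/\sqrt U$. For $U$ large enough, no encoder with memory*
$$m\le\frac{\gamma}{500}\sqrt{U\log U}$$
*achieves rate $(1-\gamma)n$ on $\mathcal S(n,U,P)$.*

The proof is in Appendix C. The hard source is essentially that of [1], with a few blocks added that occur only once.

**Example 3.** Take $n=U^{5/4}$ and $P=U^{3/4}$. There are absolute constants $c<C$ with the following property. Memory $C\sqrt{U\log U}$ suffices for rate $1.01\,U$, while memory $c\sqrt{U\log U}$ does not suffice for rate $0.99\,U^{5/4}$. ◊

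Our main theorem gives the tradeoff above this threshold.

**Theorem 4.** *If $U^{2/3}\le P\le\varepsilon^2U/\log^6n$, then*
$$M^\star(n,U,P,\varepsilon)=\Theta\Big(\sqrt{U\log(U)/\varepsilon}\Big),$$
*with absolute implied constants.*

The proof is in Appendix D. The upper limit on $P$ ensures that describing the phrases costs much less than the literals.

**Example 4.** Take $n=U^2$, $\varepsilon=0.05$ and $P=U/\log^7U$. Uncoded schemes with token size $\lceil\log^2n\rceil$ need $\Omega(U/\log^7U)$ bits of memory. The optimum is $\Theta(\sqrt{U\log U})$, and it is attained with near-linear-time encoding and decoding. ◊

*Remark 1:* Some probability of error is necessary, by the argument of [10], [11]. Let $P\ge3$, and let $X,Y$ range over strings of length $\lfloor U/2\rfloor$. An encoder that never errs must handle every input $X^jY$. Hence $X$ is determined by the output during any one copy and the states before and after it. For most $X$, the input $X^8$ therefore costs at least $4U-16m-O(1)$ bits, and rate $2U$ requires $m=\Omega(U)$.

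## IV. Conclusion

The memory needed for one-pass deduplication grows as the square root of the amount of original data, up to the logarithmic factor determined here. A near-linear index is needed only when the encoder must say which data is duplicated.

Coded deduplication moves work to the decoder, which holds the distinct data and reconstructs the sequence as a whole. It therefore fits archival storage and transmission better than primary storage, where random access matters. We have not optimized its constants. It remains open whether the cost per phrase can be lowered to $O(\log n)$, and how much encoder memory is needed when short substrings must be restored quickly.

## Appendix A. Analysis of Uncoded Deduplication (Proof of Theorem 1)

Auxiliary symbols are local to each appendix. Put
$$A=\big\lfloor\tfrac12\min\{P,U/(1000\Delta)\}\big\rfloor,\qquad L=\lfloor U/(1.51A)\rfloor\ge1000\Delta .$$
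The source is $X_1\cdots X_AY_1\cdots Y_A$, where the $X_a$ are independent uniform $L$-bit blocks. For independent fair bits $\theta_a$, let $Y_a=X_a$ if $\theta_a=0$, and let $Y_a$ be a fresh uniform block otherwise. Call the $X_a$ and the fresh blocks *new*. With probability $1-o(1)$ there are between $1.49A$ and $1.51A$ new blocks, and then the source lies in $\mathcal S(n,U,P)$.

The *weight* of a block is the total size of the tokens that cover some part of it. A block is *heavy* if its weight is at least $0.99L$. Under correct decoding, a block is determined by $\omega$, the earlier blocks, the tokens covering it, and the starting position of the first such token. So a new block is correctly decoded and not heavy with probability at most $2n2^{-0.01L}\le2n^{-9}$.

Thus, with probability at least $2/3-o(1)$, the scheme succeeds and all new blocks are heavy. On this event the weights sum to at most $1.05U+2A\Delta\le1.59AL$. At most $1.61A$ blocks are then heavy, so at most $0.12A$ heavy blocks are not new.

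Let $\sigma$ be the state after $X_A$. The tokens written afterwards are a function of $(\omega,\sigma,Y)$, and their positions follow by counting back from the end. Hence a function of $(\omega,\sigma,Y)$ is within Hamming distance $0.12A$ of $\theta$ with probability at least $1/2$. But $\theta$ is independent of $(\omega,Y)$. A union bound over $\sigma$ gives
$$\tfrac12\le2^m\,2^{-(1-h_2(0.12))A},$$
so $m\ge0.4A$ for large $A$. ∎

## Appendix B. Analysis of Coded Deduplication (Proof of Theorem 2)

Let $w=2\lceil10\log n\rceil$. A *word* is an element of the field $\mathbb F$ with $2^w$ elements. A *keyed stream* is a sequence of $T=O(n)$ items $(\alpha_t,v_t)\in\mathbb F^2$ in which equal keys $\alpha_t$ have equal values $v_t$. We first show how to send the values of a keyed stream to a decoder that knows its sequence of keys. We then reduce deduplication to this problem.

### 1) The clock

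Suppose that the stream has $D\le N$ distinct keys. The *capacity* $N$ is a power of two with $\sqrt U\le N\le U^{3/2}$. Fix an *accuracy* $\eta\le1/4$ with $1/\eta=O(U^{1/20})$. For a large absolute constant $C$, put
$$r=2\lceil5\log U\rceil,\qquad b=\Big\lceil\sqrt{Nwr/\eta}\Big\rceil,\qquad W=\Big\lceil\frac{CrN}{\eta b}\Big\rceil,\qquad s=\lceil W/\eta\rceil .$$
By (1), $N\eta^5/(wr)\to\infty$. Consequently
$$r/b=o(\eta^2),\qquad b,s=o(\eta N),\qquad 1/W=o(\eta),\qquad Ww=O(b).\tag{2}$$

Let $g:\mathbb F\to\{1,\dots,N\}$ be a $\kappa$-wise independent uniform hash function, where $\kappa=\lceil6r+r\log(3b)\rceil=O(\log^2U)$. It can be stored in $\kappa$ words. We keep a bitmap of the cells $1,\dots,b$, all initially unmarked, and an integer clock, initially zero.

When a key $\alpha$ arrives and $g(\alpha)$ is one of the $Z$ unmarked cells, we mark that cell and add $\lceil N/Z\rceil$ to the clock. Otherwise we do nothing. A repeated key never changes the clock. Let $c_i$ be the clock value after the $i$th distinct key, with $c_0=0$.

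**Lemma 5.** *With probability at least $1-U^{-3}$,*
$$|c_j-c_i-(j-i)|\le\eta(j-i)+W\qquad\text{for all }0\le i\le j\le D.\tag{3}$$

*Proof.* Let $Z_i$ be the number of unmarked cells after $i$ distinct keys, and let $z_i=b(1-1/N)^i\ge b/4$. Fix $i\le j$, and put $H=Z_i-Z_j$ and $\mu=z_i-z_j$.

Suppose first that $g$ is fully independent. Then $H$ has mean $\mu$. It counts the cells that are missed by the first $i$ keys and hit by the next $j-i$. The indicator of each such event is decreasing in one occupancy number and increasing in another, from an independent experiment. These indicators are therefore negatively associated and obey the Chernoff bounds [29]. Integrating those bounds gives
$$\mathbb E(H-\mu)^r\le\big(C_0r(\mu+r)\big)^{r/2}\tag{4}$$
for an absolute constant $C_0$.

Now let $g$ be $\kappa$-wise independent. Write $Z_i$ and $Z_j$ as sums of indicators and expand $(H-\mu)^r$. The coefficients have total absolute value at most $(3b)^r$. Each monomial indicates that each of the first $j$ keys avoids a prescribed set of at most $r$ cells. Its expectation lies between the inclusion–exclusion sums of orders $\kappa-1$ and $\kappa$. These sums are the same as under full independence, and they differ by at most
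$$\binom j\kappa(r/N)^\kappa\le(er/\kappa)^\kappa\le(3b)^{-r}.$$
So (4) holds with $1$ added to its right side. Markov's inequality and a union bound show that, with probability at least $1-U^{-3}$,
$$|H-\mu|\le2\sqrt{C_0r(\mu+r)}\qquad\text{for all }i\le j.\tag{5}$$

Assume (5). The case $i=0$ and (2) give $Z_j=(1+o(\eta))z_j$, uniformly in $j$. Let $j-i\le s$. By (2), every clock increment between $i$ and $j$ equals $(1+o(\eta))N/z_i$, and
$$\mu=(1+o(\eta))\,z_i(j-i)/N=O(Cr/\eta^2).$$
Therefore
$$|c_j-c_i-(j-i)|\le o(\eta s)+O\Big(\frac Nb\cdot\frac{r\sqrt C}\eta\Big)=o(W)+O(W/\sqrt C).$$
This is at most $W$ when $C$ is large enough. A general interval splits into at most $(j-i)/s+1$ intervals of length at most $s$, which gives (3). ∎

### 2) Coding a keyed stream

**Lemma 6.** *There is a one-pass encoder for keyed streams that uses $O(b)$ bits of memory and $n\,\mathrm{polylog}(n)$ time, and has the following property with probability at least $1-2U^{-3}$. It writes at most $(1+6\eta)D+\eta N$ words, in equal packets of at least $1/\eta$ words. From these, the seed and the sequence of keys, all values can be computed in polynomial time. With memory $O(b/\eta)$, the decoding time can be reduced to $n\,\mathrm{polylog}(n)$.*

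*Proof.* Put $V=\lceil(1+2\eta)W\rceil$ and $J=3N$. Choose a uniform nonzero $x\in\mathbb F$, independently of $g$. The *epoch* of item $t$ is $e_t=\lfloor c/W\rfloor$, where $c$ is the clock value after its key has been processed. The *window* of the item is the set of integers $j$ with $e_tV\le j<(e_t+2)V$. The encoder writes the parities
$$p_j=\sum_{t:\ j\text{ is in the window of }t}v_t\,x^{t(J-j)},\qquad0\le j<(e_T+2)V.\tag{6}$$

Assume (3). Then $e_T\le(1+\eta)D/W+1$, so the number of parities is at most
$$(1+\eta)(1+3\eta)D+3V\le(1+6\eta)D+\eta N<J.$$
The encoder may stop if a parity index ever reaches $J$.

*Resources.* Only the $2V$ parities in the current window are stored. When the epoch advances, the oldest $V$ are written as a packet. Items are buffered, and their contributions are added when $V$ items have accumulated or the epoch ends.

These contributions are $2V$ power sums of the form $\sum_t\beta_ta_t^{\,i}$, with $a_t=x^{-t}$. They are the first coefficients of the series $\sum_t\beta_t/(1-a_t\zeta)$. Adding the fractions in a balanced tree and performing one series division takes $V\,\mathrm{polylog}(n)$ time and $O(V)$ words [30]. The stated bounds follow from (2).

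*Assigning parities to keys.* Let $f_1<\dots<f_D$ be the first occurrences of the keys. Suppose that the first occurrences numbered $i$ through $i'$ lie in $q$ consecutive epochs. Then $c_{i'}-c_i<qW$, and (3) gives $i'-i<(q+1)W/(1-\eta)\le(q+1)V$. Thus
$$\text{any $q$ consecutive epochs contain at most $(q+1)V$ first occurrences.}\tag{7}$$

Set $j_0=-1$ and $j_i=\max\{j_{i-1}+1,\ e_{f_i}V\}$. For each $i$ there is $h\le i$ with $j_i=e_{f_h}V+i-h$. By (7), $i-h<(e_{f_i}-e_{f_h}+2)V$. Hence $j_1<\dots<j_D$, and $j_i$ lies in the window of $f_i$.

*Decoding.* The decoder recomputes the epochs from the keys. Then (6) is a known linear system in the $D$ values. Consider the determinant of its rows $j_1,\dots,j_D$ as a polynomial in $x$. Each term of its full expansion has exponent
$$\sum_{i=1}^Dt_i\,(J-j_{\pi(i)}),$$
where $\pi$ is a permutation and $t_i\ge f_i$ is an occurrence of the $i$th key.

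The $f_i$ strictly increase, while the $J-j_i$ are positive and strictly decrease. By the rearrangement inequality, the exponent is uniquely minimized by $t_i=f_i$ and the identity permutation. That term is present, because $j_i$ is in the window of $f_i$. So the determinant is a nonzero polynomial of degree at most $DTJ=O(n^4)$. It vanishes at $x$ with probability $O(n^{-16})$. Otherwise Gaussian elimination recovers the values.

*Fast decoding.* For the last claim, define epochs by $\lfloor c/s\rfloor$ instead. By (3), each epoch contains at most $V'=\lceil(1+3\eta)s\rceil$ first occurrences. For each epoch, write the packet
$$\sum_{t\text{ in the epoch}}v_t\,x^t\alpha_t^{\,j},\qquad0\le j<V',$$
computed in batches as above. This uses $O(sw)=O(b/\eta)$ bits of memory. The number of words written is at most $(1+\eta)(1+4\eta)D+2V'\le(1+6\eta)D+\eta N$.

The decoder treats the epochs in order and subtracts the contributions of keys whose values it knows. What remains is a transposed Vandermonde system in at most $V'$ distinct keys, which is solvable in $V'\,\mathrm{polylog}(n)$ time [31]. Its solution gives each new value multiplied by $\sum x^t$, summed over the occurrences of that key in the epoch. All these multipliers are nonzero, except with probability $O(DT/2^w)$. ∎

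### 3) The parser

We use the following result of [18]. There are $\rho=O(\log^*n)$ and a rule that cuts any sequence of at least two $O(\log n)$-bit symbols, with adjacent symbols distinct, into groups of two to four symbols. Whether the rule cuts between two symbols is a function of the $\rho$ symbols on each side, with blanks beyond the ends. This function is computable in $\mathrm{polylog}(n)$ time.

We partition the source into *nodes* at each level $k=0,\dots,K$, where $K=\lceil\log n\rceil$. Each node has a name of $w/2$ bits, and its *length* is the number of source bits it covers. The nodes of level zero are the single bits, named by their values. Level $k$ is formed from level $k-1$ in two steps.

1. Join adjacent nodes whenever they have the same name and both have length at most $2^k$. Call the resulting pieces *runs*. A run is *short* if its length is at most $2^k$, and *long* otherwise.
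2. Label each short run with the common name of its nodes. Adjacent short runs have different labels. Cut each maximal stretch of at least two short runs into groups by the rule above.

The groups and the remaining runs are the nodes of level $k$. The *record* of such a node is the run-length encoding of the names of its children. It has at most four pairs (name, multiplicity), and we pad it to four words. The name of the node is the image of its record under a universal hash function, chosen independently for each level.

Except with probability $Kn^{-8}$, distinct records on the same level receive distinct names. Assume this from now on. The name of a node then determines its record and the string it covers.

**Lemma 7.** *For a source in $\mathcal S(n,U,P)$ and a parse that witnesses this, the following hold at every level $k$.*

*(a) Any two adjacent nodes have total length greater than $2^k$.*

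*(b) Each node covers a string $u^q$ with $|u|\le4\cdot2^k$, where the pair $(u,q)$ is determined by its name.*

*(c) For all but $O(P\rho)$ names, the leftmost node with that name lies inside a literal. There are at most $2U/2^k+O(P\rho)$ distinct names.*

*Proof.* (a) The claim holds at level zero. At level $k$, a group contains two adjacent nodes of level $k-1$, so it is longer than $2^{k-1}$. An ungrouped short run has only long neighbors. Hence two adjacent nodes either are both groups or include a long run.

(b) For a bit or a group, take $q=1$. A single run inherits $u$ from its children and multiplies $q$ by their number.

(c) Put $a_0=1$ and $a_k=a_{k-1}+(\rho+2)2^k=O(\rho2^k)$. Consider a copy phrase and an earlier occurrence of it. We claim that the two have the same level-$k$ boundaries at all relative positions at distance at least $a_k$ from both ends. A name is determined by the bits and lower-level boundaries inside its node. So the claim for levels up to $k$ implies that the level-$k$ nodes within this zone also have the same names.

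The claim is clear for $k=0$. Whether a boundary survives step 1 is determined by the level-$(k-1)$ boundaries and names within $2^k$ bits of it. Whether it survives step 2 is determined by the next $\rho$ runs on each side, stopping at the first long one. This requires only the run boundaries and labels within $(\rho+1)2^k$ bits. The claim follows by induction.

Thus the leftmost node with a given name either lies inside a literal or comes within $a_k$ bits of an end of a phrase. By (a), there are $O(P\rho)$ nodes of the second kind and at most $2U/2^k+P$ of the first. ∎

By (a), level $K$ has a single node, the *root*.

### 4) The complete scheme

Let $\eta$ be a sufficiently small constant multiple of $\varepsilon$. Choose $k_0$ with $w/\eta\le2^{k_0}<2w/\eta$, and call the nodes of level $k_0$ *chunks*. We form the following keyed streams, each listing its nodes from left to right. A key is a pair (name, index), packed into one word.

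- For $k_0<k\le K$, stream $k$ has four items for each level-$k$ node. Their values are the words of its record.
- Stream $k_0$ has one item for each chunk, with value $(|u|,q)$.
- The *data stream* has $\lceil|u|/w\rceil$ items for each chunk. Their values are the words of $u$, padded with zeros.

By Lemma 7, stream $k$ has $O(U/2^k+P\rho)$ distinct keys. For the data stream, charge each distinct chunk to its leftmost occurrence. The occurrences inside literals are disjoint, and each of the other $O(P\rho)$ has $|u|\le8w/\eta$. So the number of distinct keys in the data stream is at most
$$\frac Uw+\frac{2U}{2^{k_0}}+O(P\rho/\eta)\le(1+2\eta)\frac Uw+O(P\rho/\eta).$$

Apply Lemma 6 to every stream, with seeds independent of the name hashes. Use accuracy $\eta$ for the data stream and $1/4$ for the others. As capacity, use the least power of two that is at least $\sqrt U$ and at least the above bound on the number of keys. The output consists of the seeds, then the packets as they are produced, and finally the name of the root. Each packet and the root name carry a one-word tag.

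The root name gives the keys of stream $K$. For $k>k_0$, the values of stream $k$ give the sequence of names at level $k-1$, and hence the keys of stream $k-1$. Stream $k_0$ gives the keys of the data stream, and the values of these two streams give the source. The total failure probability is at most $Kn^{-8}+2(K+2)U^{-3}\le1/U$.

*Rate.* The data stream takes $(1+O(\eta))U+O(P\rho w/\eta+w\sqrt U)$ bits. The other streams take
$$\sum_{k=k_0}^KO\big(w(U/2^k+P\rho+\sqrt U)\big)=O\big(\eta U+P\rho wK+wK\sqrt U\big).$$
By (1), the seeds and the terms containing $\sqrt U$ contribute $o(\varepsilon U)$. This proves the rate bound.

*Memory and time.* The encoder of the data stream uses
$$O\Big(\sqrt{U\log(U)/\eta}+\eta^{-1}\sqrt{P\rho w\log U}\Big)$$
bits. Summing a geometric series, the other encoders together use $O(\sqrt{U\log U}+K\sqrt{P\rho w\log U})$ bits.

The parser works online by keeping the last $O(\rho)$ runs of each level. For each run it keeps the label, the multiplicity and the length, and up to level $k_0$ also the pair $(u,q)$. Together with the seeds this takes $O(K\rho w/\eta+Kw\log^2U)=o(\sqrt U)$ bits. Each level and each stream takes $n\,\mathrm{polylog}(n)$ time to encode. The two decoding bounds come from the two versions of Lemma 6. ∎

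## Appendix C. Analysis of Encoders Below the Threshold (Proof of Theorem 3)

Put
$$L=\big\lceil\sqrt{U\log U}\big\rceil,\qquad A=\lfloor U/(3L)\rfloor,\qquad B=\lfloor n/L\rfloor\le P .$$
Then $A\log A=(1/6+o(1))L$ and $m\le\gamma L/500$.

Draw a dictionary of $A$ independent uniform $L$-bit strings. The source has $B$ blocks. Independently, each block is a fresh uniform string with probability $A/B$, and otherwise is a uniformly chosen dictionary entry. With probability $1-o(1)$ there are at most $2A$ fresh blocks, and then the source lies in $\mathcal S(n,U,P)$.

Fix $\omega$. For a block index $i$ and a state $\sigma$, let $Q(i,\sigma)$ be the set of strings on which the encoder, entering block $i$ in state $\sigma$, writes fewer than $(1-\gamma/2)L$ bits. Call the pair $(i,\sigma)$ *lax* if $|Q(i,\sigma)|\ge2^L/\sqrt A$, and *strict* otherwise. In an execution, a block is lax or strict according to the pair at its start. It is *quiet* if it belongs to the corresponding set $Q$.

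*Few blocks are strict and quiet.* Fix $i$ and put $\beta=\gamma/40$. The probability that some strict set $Q(i,\sigma)$ contains at least $\beta A$ dictionary entries is at most
$$2^m\,2^A\,A^{-\beta A/2}=2^{\,m-(\gamma/480-o(1))L}=o(1).$$
The random choices defining block $i$ are independent of the dictionary and of the state. So this block is strict and quiet with probability at most $\beta+o(1)$. By Markov's inequality, the probability of at least $\gamma B/5$ such blocks is at most $1/8+o(1)$.

*Many lax blocks cause an error.* Given the past, a lax block is fresh and quiet with probability at least $\sqrt A/B$. Hence the probability that there are at least $\gamma B/5$ lax blocks, none of them fresh and quiet, is at most $\exp(-\gamma\sqrt A/5)=o(1)$.

Suppose that block $i$ is the first one that is lax, fresh and quiet. Condition on this event and on all other blocks. Block $i$ is then uniform on a set of at least $2^L/\sqrt A$ strings. The entire output is determined by what is written during this block and by the state after it. So decoding is correct with conditional probability at most
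$$\frac{2^{(1-\gamma/2)L+1}\,2^m}{2^L/\sqrt A}=o(1).$$

Combining the two parts, with probability at least $7/8-o(1)$ either decoding fails or at most $2\gamma B/5$ blocks are quiet. In the second case the output has at least
$$(1-2\gamma/5)(1-\gamma/2)BL>(1-\gamma)n$$
bits, for large $U$. These estimates are uniform in $\omega$, so rate $(1-\gamma)n$ is not achieved. ∎

## Appendix D. Analysis of the Memory–Rate Tradeoff (Proof of Theorem 4)

The upper bound follows from Theorem 2 with $\varepsilon/2$ in place of $\varepsilon$. Indeed, the terms involving $P$ are $o(\varepsilon U)$ in the rate and $O(\sqrt U)$ in the memory. If $\varepsilon>1/512$, the lower bound follows from Theorem 3 with $\gamma=1/4$, applied to the subset $\mathcal S(4U,U,P)$. Assume from now on that $\varepsilon\le1/512$.

We show that an encoder must bound from above the number of new blocks in each part of the stream. With too little memory, these bounds can all be correct only if they are wasteful.

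### 1) The source

Put
$$\ell=\lfloor(512\varepsilon)^{-2}\rfloor,\qquad r=\lfloor\tfrac1{20}\log U\rfloor,\qquad T=r\ell .$$
Let $A$ be the largest multiple of $T$ not exceeding $\sqrt{U\log(U)/\varepsilon}$, and let $L=\lfloor U/((3/2+\varepsilon)A)\rfloor$. By (1), we have $A=(1-o(1))\sqrt{U\log(U)/\varepsilon}$, $2A\le P$ and $1/L=o(\varepsilon)$.

Suppose that a scheme achieves rate $(1+\varepsilon)U$ with memory $m\le cA$, where $c\le1/16$ is a small absolute constant. Write $m'=m+2\log U$. Since $m'/L\le3c\log(U)/\varepsilon$ and $\varepsilon T=\Theta(\log(U)/\varepsilon)$, we can fix $c$ so that
$$m'/L\le\varepsilon T.\tag{8}$$
We derive a contradiction for large $U$.

Let $Z_{a,0},Z_{a,1}$, for $1\le a\le A$, be independent uniform $L$-bit blocks. Let $x,y\in\{0,1\}^A$ be uniform and independent of each other and of $Z$. The source is
$$Z_{1,x_1}\cdots Z_{A,x_A}\;Z_{1,y_1}\cdots Z_{A,y_A}.$$
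With probability $1-o(1)$, the Hamming distance between $x$ and $y$ is within $\varepsilon A$ of $A/2$. The source then lies in $\mathcal S(n,U,P)$.

Split the indices into $G=A/T$ consecutive groups of size $T$. Let $x^g$ and $y^g$ be the restrictions to group $g$, and let $d_g$ be their Hamming distance. Let $o_0$ be the number of bits written during the first half of the source. Let $o_g$ be the number written during group $g$ of the second half.

### 2) The output lengths bound the distances

The $d_g$ blocks $Z_{a,y_a}$ in group $g$ with $x_a\ne y_a$ are used only once. Condition on $\omega,x,y$ and all other blocks. The whole output is then determined by what is written during the group and by the state after it. By counting, the probability that decoding is correct and $o_g<Ld_g-m'$ is at most $2U^{-2}$.

The first half of the source is uniform and is itself a member of $\mathcal S(n,U,P)$. The encoder does not know whether the input will end there. The same count, applied to this shorter input, gives $o_0\ge AL-m'$ with probability at least $2/3-o(1)$.

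Define $k_g=\min\{T,(o_g+m')/L\}$. With probability at least $1/3-o(1)\ge1/4$, the scheme succeeds on the full source, the distance is within $\varepsilon A$ of $A/2$, and all these lower bounds on $o_0,\dots,o_G$ hold. On this event $k_g\ge d_g$ for every $g$, and by (8),
$$\sum_g(k_g-d_g)\le\frac{(1+\varepsilon)U}L-A+\frac{(G+1)m'}L-\Big(\frac12-\varepsilon\Big)A\le7\varepsilon A.$$
Here we used $(1+\varepsilon)U/L\le(3/2+4\varepsilon)A$.

Let $I_g$ indicate that $k_h\ge d_h$ for all $h<g$ and that $\sum_{h<g}(k_h-d_h)\le7\varepsilon A$. Then $I_1\ge I_2\ge\cdots$, and
$$\mathbb E I_g\ge\tfrac14,\qquad\sum_gI_g(k_g-d_g)\le7\varepsilon A+T,\tag{9}$$
where the second inequality always holds. The events $F_g=\{I_g=1,\ k_g<d_g\}$ are disjoint.

### 3) A change of measure

Let $\sigma$ be the state after the first half, and put $\mathcal W=(\omega,Z,\sigma)$. The vector $y$ is independent of $(\mathcal W,x)$. The number $k_g$ is a function of $(\mathcal W,y^{\le g})$, and $I_g$ is a function of $(\mathcal W,x^{<g},y^{<g})$.

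For each $g$ we define a new law $\mathbb Q_g$ of $(\mathcal W,x^{\le g},y^{\le g})$. First draw $(\mathcal W,x^{<g},y^{\le g})$ from its original law. Then split group $g$ into $r$ segments of length $\ell$, and generate the segments of $x^g$ in order, as follows.

Draw two independent candidates from the original conditional law of the segment, given $\mathcal W$ and all earlier bits of $x$. Keep the candidate that is farther from the corresponding segment of $y$. Break ties with a fair coin.

This law has three properties.

- (i) The law of $(\mathcal W,x^{<g},y^{\le g})$ is unchanged, by construction.
- (ii) The law of $(\mathcal W,x^{\le g})$ is unchanged. Indeed, the current segment of $y$ is uniform and independent of the candidates and of all earlier choices. Complementing it reverses the comparison, so each candidate is kept with probability $1/2$.
- (iii) Every event has $\mathbb Q_g$-probability at most $2^r$ times its original probability. This holds because selecting one of two candidates at most doubles the conditional probability of each value.

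We next show that $d_g$ is larger under $\mathbb Q_g$. If the two candidates differ in $h$ positions, the difference of their distances to the segment of $y$ is a sum of $h$ independent signs. Its mean absolute value is at least $\sqrt h/2$, by Khintchine's inequality. So the candidate that is kept has expected distance at least
$$\frac\ell2+\frac{\sqrt h}4\ge\frac\ell2+\frac h{4\sqrt\ell}.$$

Let the conditional law of the segment have entropy $\ell-\Lambda$ and coordinate means $p_1,\dots,p_\ell$. Here $\Lambda\ge0$ is a function of $\mathcal W$ and the earlier bits of $x$. Pinsker's inequality gives $2p(1-p)\ge h_2(p)-1/2$. By subadditivity of entropy, the conditional mean of $h$ is therefore
$$\sum_i2p_i(1-p_i)\ge\frac\ell2-\Lambda .$$

Let $\lambda_g$ be the sum of $\mathbb E\Lambda$ over the segments of group $g$. By (ii), it is the same under both laws. Using (i), (9) and $I_g\Lambda\le\Lambda$, we obtain
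$$\mathbb E_{\mathbb Q_g}\big[I_g(d_g-T/2)\big]\ge\frac{T/8-\lambda_g}{4\sqrt\ell}.\tag{10}$$
By the chain rule,
$$\sum_g\lambda_g=A-H(x\mid\mathcal W)=I(x;\sigma\mid\omega,Z)\le m\le A/16.\tag{11}$$

### 4) The contradiction

Under the original law, $d_g$ has mean $T/2$ and is independent of $I_g$. Hence, by (i),
$$\mathbb E[I_g(k_g-d_g)]=\mathbb E_{\mathbb Q_g}[I_g(k_g-T/2)]=\mathbb E_{\mathbb Q_g}[I_g(k_g-d_g)]+\mathbb E_{\mathbb Q_g}[I_g(d_g-T/2)].$$
By (iii), the first term on the right is at least $-T2^r\,\mathbb P(F_g)$. Sum over $g$, and use (9), (10), (11) and the disjointness of the $F_g$. This gives
$$7\varepsilon A+T\ \ge\ \frac A{64\sqrt\ell}-T2^r\ \ge\ 8\varepsilon A-T2^r .$$
Thus $\varepsilon A\le T(2^r+1)=O(U^{3/20}\log U)$. But $\varepsilon A=\Omega(U^{19/40})$ by (1), a contradiction. Therefore $M^\star(n,U,P,\varepsilon)>cA$ for large $U$. ∎
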